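\documentclass[journal,letterpaper,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{exmp}{Example}[section]
\newcommand{\cV}{\mathcal V}

\title{Limits of the Copy Lemma in\\ Distributed Secret Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dealer stores the secrets of $m$ users on $n$ storage nodes, and an arbitrary access structure specifies which sets of nodes reveal each secret. Even for one secret, the worst-case storage is conjectured to be exponential in $n$, whereas Shannon's inequalities prove at most a linear bound per node. The standard way to go beyond these inequalities is the \emph{copy lemma}. We establish a barrier for this method that places no limit on the number of random variables. If the secrets are kept in the base of every copy, then arbitrarily many nested copies cannot prove a normalized storage bound above $4n+1$ per node, for any access structure. This is tight up to a constant factor. If secrets are left out of the base in $D$ nested rounds, each an arbitrarily large tree of copies, then the bound proved is at most $(4n+1)^{D+1}$. The results also cover random hashing, conditioning, and the Ahlswede--K\"orner lemma. Consequently, a proof of the exponential conjecture by these tools needs $\Omega(n/\log n)$ nested rounds and exponentially many copies of the secret. The proof regards every copy of a secret as a new user, and builds the required polymatroids from sparse graphs.
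\end{abstract}

\begin{IEEEkeywords}
Secret sharing, distributed storage, non-Shannon inequalities, copy lemma
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{S}{ecret} sharing \cite{shamir,blakley} splits a secret into shares so that authorized sets of shares determine it and all other sets are independent of it. Its main open problem is how long the shares must be. Every access structure on $n$ parties can be realized with shares of size $2^{0.496n+o(n)}$ \cite{nir}. Exponential size is necessary for linear and multilinear schemes \cite{pitassi,khazaei}, and Beimel conjectured that it is necessary in general \cite{beimel}. However, the best published general lower bound is $\Omega(n)$ times the length of the secret \cite{williamson}, a recent improvement of Csirmaz's $\Omega(n/\log n)$ \cite{csirmaz}.

Csirmaz also showed that Shannon's inequalities cannot give a superlinear bound. Attention therefore turned to non-Shannon inequalities, essentially all of which are proved by the copy lemma or its relatives \cite{zy,dfz,survey}. The lemma adjoins conditionally independent copies of the given variables. It can be iterated, and it yields inequalities in any number of variables.

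In this paper, we bound what this method can prove. The natural setting is the distributed multi-user model of Soleymani and Mahdavifar \cite{sm}, even if one cares about a single secret. Indeed, copying a scheme produces new storage nodes and new secrets, each secret with its own access sets. We show that a large lower bound is possible only if the copying can make a few nodes serve many such users.

\subsection{System model}

There are a dealer, $n$ storage nodes, and $m$ users. Let $[n]=\{1,\dots,n\}$.
\renewcommand{\labelenumi}{\alph{enumi})}
\begin{enumerate}
\item The secrets $s_1,\dots,s_m$ are independent and uniform on a common finite set. The entropy of one secret is the unit of information.
\item The dealer applies an arbitrary randomized encoder and stores $y_i$ at node $i$.
\item User $j$ has an \emph{access structure} $\Gamma_j$, an upward closed family of nonempty sets of nodes. Let $R(A)=\{s_j:A\in\Gamma_j\}$.
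\end{enumerate}
We identify node $i$ with $y_i$ and put $N_0=\{y_1,\dots,y_n,s_1,\dots,s_m\}$. The encoder is a perfectly secure \emph{distributed secret sharing protocol} (DSSP) if the joint entropy function $h$ on subsets of $N_0$ satisfies
\begin{equation}\label{dssp}
h(A\cup J)-h(A)=|J\setminus R(A)|
\end{equation}
for every set $A$ of nodes and every set $J$ of secrets. Thus $A$ recovers $R(A)$ and learns nothing about the collection of the other secrets. The \emph{load} of $h$ is $\max_i h(y_i)/m$. The storage overhead $\sum_i h(y_i)/m$ is at most $n$ times the load.

For $m=1$ this is classical secret sharing, and the load is the information ratio. In \cite{sm}, each $\Gamma_j$ has a single minimal set and only some of the conditions \eqref{dssp} are imposed. Our results remain true when conditions are dropped.

A \emph{polymatroid} on a finite set $N$ is a monotone submodular function $h$ on its subsets with $h(\emptyset)=0$. These axioms are Shannon's inequalities. Write $h(A|B)=h(A\cup B)-h(B)$. The proofs that we study are defined next.

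\begin{definition}\label{der}
A \emph{derivation} is a finite sequence of steps. It starts from $N_0$, whose \emph{secret variables} are $s_1,\dots,s_m$. Each step takes a polymatroid $h$ on $N$ and asks for a polymatroid $h'$ in one of the following ways.
\renewcommand{\labelenumi}{\roman{enumi})}
\begin{enumerate}
\item \emph{Copy round.} Choose $t\geq1$ and, for each $k\in[t]$, a parent $p(k)\in\{0,\dots,k-1\}$ and a \emph{base} $Z_k\subseteq N$. The new ground set is the union of copies $N^0,\dots,N^t$ of $N$, where $x^k$ is identified with $x^{p(k)}$ for $x\in Z_k$. Copies of secret variables are secret variables. With $N^{<k}=\bigcup_{j<k}N^j$, it is required that
\begin{align}
h'(A^k)&=h(A),\label{iso}\\
h'(N^k|N^{<k})&=h'(N^k|Z_k^k),\label{ci}
\end{align}
the first for all $A\subseteq N$ and $0\leq k\leq t$, and the second for $k\in[t]$.
\item \emph{Hashing.} Choose $Z\subseteq N$ and $a\geq0$, where $a$ may depend on $h$. Add a variable $z$, with $h'=h$ on $N$ and
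\begin{equation}\label{hash}
h'(A\cup z)=\min\{h(A)+a,\ h(A\cup Z)\}.
\end{equation}
\item \emph{Conditioning.} Choose $Z\subseteq N$ and put $h'(A)=h(A|Z)$.
\end{enumerate}
A polymatroid on $N_0$ \emph{passes} the derivation if such polymatroids exist for all of its steps.
\end{definition}

The entropy function of a DSSP passes every derivation (Appendix A). We say that a family of derivations \emph{proves the bound} $L$ if every polymatroid that satisfies \eqref{dssp} and passes all of them has load at least $L$. Every DSSP then has load at least $L$.

A copy round is \emph{free} if each of its bases contains all current secret variables, and is \emph{charged} otherwise. Suppose that the charged rounds of a derivation make $t_1,\dots,t_D$ copies, and that there are $M$ secret variables at the end. The \emph{cost} of the derivation is
\begin{equation}\label{cost}
\min\Big\{\frac Mm,\ \prod_{d=1}^D\min\{t_d+1,\,4n+1\}\Big\}.
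\end{equation}
Free rounds, hashing and conditioning cost nothing. A charged round costs at most a factor $4n+1$, however large it is.

\subsection{Main Results}

We show that, for all access structures and every $c\geq1$, a single explicit polymatroid of load at most $4nc+1$ satisfies \eqref{dssp} and passes every derivation of cost at most $c$ (Theorem~\ref{main}). Hence all these derivations together prove no bound above $4nc+1$.

In particular, Csirmaz's linear barrier survives unlimited iteration of the copy lemma as long as the secret stays in the base. A superpolynomial bound needs an unbounded number of nested charged rounds. An exponential bound needs $\Omega(n/\log n)$ of them and exponentially many secret variables.

These are results about a proof method. We neither prove nor refute Beimel's conjecture, we do not claim that our polymatroids come from actual protocols, and derivations of exponential cost are not ruled out.

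\subsection{The Copy Lemma and Related Works}

The ordinary copy lemma is the case $t=1$ of a copy round. Copying only some of the variables imposes fewer conditions, so it is covered as well. The lemma is implicit in \cite{zy} and was isolated in \cite{dfz}. It gives infinite families of inequalities \cite{matus}. The Ahlswede--K\"orner lemma is closely related to it \cite{kaced} and is simulated in Appendix B. Both lemmas have been used in linear programs to improve the bounds for particular access structures \cite{fkmp,gr}.

Three earlier barriers are closest to ours. The first is that of Csirmaz \cite{csirmaz}. Beimel and Orlov \cite{bo} extended it to all information inequalities on four or five variables and to the other inequalities known at that time. Mart\'in, Padr\'o and Yang \cite{mpy} showed that inequalities on a bounded number of variables prove only polynomial bounds. Their theorem applies however the inequalities are proved. Ours restricts the proof and allows any number of variables. For the multi-user model with one access set per user, capacity regions are determined in \cite{khalesi,wu}.

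Two ingredients are borrowed. Our starting polymatroid is a rescaled variant of the quadratic one in \cite{csirmaz}. Defining a rank by minimizing ``vertices minus edges'', and gluing structures freely over a minimizer, is Hrushovski's method from model theory \cite{hrushovski}. Here we must add a term that counts recoverable secrets, and this term is not submodular. The main work is to show that the edges compensate for it, also after copying.

\section{Virtual DSSP with Bounded Width}\label{sec:virtual}

In this section, we introduce a combinatorial substitute for a DSSP. We show that it defines a polymatroid, provided that no small set of nodes serves too many users. The integer $n$ and a real number $\lambda>0$ are fixed throughout.

\begin{definition}
A \emph{virtual DSSP} $\cV$ consists of
\renewcommand{\labelenumi}{\roman{enumi})}
\begin{enumerate}
\item a finite set $P$ of points, partitioned into \emph{nodes} $V$, \emph{secrets} $\Sigma$ and \emph{hash points} $Q$;
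\item a simple graph on $V$;
\item a set of \emph{access pairs} $(A,\sigma)$, where $A\subseteq V$ is a nonempty clique and $\sigma\in\Sigma$;
\item weights $\alpha(z)\geq0$ for $z\in Q$, and $\beta(T)\geq0$ for nonempty $T\subseteq P$.
\end{enumerate}
For $U\subseteq V$, let $R(U)$ be the set of secrets $\sigma$ having an access pair $(A,\sigma)$ with $A\subseteq U$. The \emph{width} of $\cV$ is
\[
w=\max\{|R(U)|:\ |U|\leq4n+1\}.
\]
We call $\cV$ \emph{admissible} if $w\leq\lambda/4$.
\end{definition}

The number of nodes may be far larger than $n$. Let $e(U)$ be the number of edges inside $U$, and put
\[
d(U)=2n|U|-e(U).
\]
This function is submodular. A set $U\subseteq V$ is \emph{saturated} if $d(U)\leq d(T)$ whenever $U\subseteq T\subseteq V$.

\begin{lemma}\label{sat}
The following hold.
\renewcommand{\labelenumi}{\alph{enumi})}
\begin{enumerate}
\item If $U$ is saturated, then $d(T\cap U)\leq d(T)$ for all $T\subseteq V$. The intersection of two saturated sets is saturated.
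\item For every $T\subseteq V$ there is $B\subseteq V\setminus T$ such that $T\cup B$ is saturated, $e(T\cup B)-e(T)\geq2n|B|$, and every node of $B$ has a neighbor in $T\cup B$.
\item If $U$ is saturated, then $V\setminus U$ can be ordered so that each of its nodes has at most $4n$ neighbors among $U$ and the earlier nodes.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
a) We have
\[
d(T\cap U)\leq d(T)+d(U)-d(T\cup U)\leq d(T).
\]
If $U_1,U_2$ are saturated and $T\supseteq U_1\cap U_2$, applying this twice gives $d(T)\geq d(T\cap U_1)\geq d(U_1\cap U_2)$.

b) Let $T\cup B$ minimize $d$ among the supersets of $T$. It is saturated, and $d(T\cup B)\leq d(T)$ is the stated inequality. Removing a node of $B$ that has no neighbor in $T\cup B$ would decrease $d$.

c) Let $B\subseteq V\setminus U$ be nonempty. The degrees of its nodes in the graph induced on $U\cup B$ add up to at most
\[
2\big(e(U\cup B)-e(U)\big)\leq4n|B|.
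\]
So one of them has degree at most $4n$. Start with $B=V\setminus U$, put such a node last, remove it and repeat.
\end{IEEEproof}

A set $K\subseteq P$ is \emph{closed} if $K\cap V$ is saturated and $R(K\cap V)\subseteq K$. The set $P$ is closed, and by Lemma~\ref{sat} so is the intersection of two closed sets. For any $K\subseteq P$, define
\begin{align}
\delta(K)={}&\lambda\big(n|K\cap V|-e(K\cap V)\big)+|K\cap\Sigma|\nonumber\\
&+\sum_{z\in K\cap Q}\alpha(z)-\sum_{\emptyset\neq T\subseteq K}\beta(T).\label{delta}
\end{align}
The \emph{rank} of $X\subseteq P$ is
\begin{equation}\label{rank}
\rho(X)=\min\{\delta(K):\ X\subseteq K,\ K\text{ closed}\}.
\end{equation}
Note that a node is worth $n$ edges in $\delta$ but $2n$ edges in $d$. The difference pays for the secrets that become recoverable when a set is saturated. The next lemma, which is the key step, makes this precise.

\begin{lemma}\label{uncross}
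Let $\cV$ be admissible and let $K_1,K_2$ be closed. Then there is a closed set $K\supseteq K_1\cup K_2$ with
\[
\delta(K)+\delta(K_1\cap K_2)\leq\delta(K_1)+\delta(K_2).
\]
\end{lemma}

\begin{IEEEproof}
Put $K_0=K_1\cap K_2$ and $U_i=K_i\cap V$ for $i=0,1,2$. Apply Lemma~\ref{sat}b) to $U_1\cup U_2$ to obtain a saturated set $U=U_1\cup U_2\cup B$. Then
\[
K=K_1\cup K_2\cup B\cup R(U)
\]
is closed. Call an edge inside $U$ \emph{new} if it lies inside neither $U_1$ nor $U_2$. The number of new edges is
\begin{equation}\label{nu}
\nu=e(U)+e(U_0)-e(U_1)-e(U_2)\geq2n|B|,
\end{equation}
because every edge inside $U$ that meets $B$ is new.

We claim that
\begin{equation}\label{newsec}
|R(U)\setminus(K_1\cup K_2)|\leq2\nu w.
\end{equation}
Since $U_0$ is saturated, we can order $V\setminus U_0$ as in Lemma~\ref{sat}c). For $v\notin U_0$, let $C_v$ consist of $v$ and its neighbors among $U_0$ and the earlier nodes. Then $|C_v|\leq4n+1$, and so $|R(C_v)|\leq w$.

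Let $\sigma$ be counted in \eqref{newsec}, and take an access pair $(A,\sigma)$ with $A\subseteq U$. As $K_1$ and $K_2$ are closed, $A$ lies in neither $U_1$ nor $U_2$. Let $v$ be the last node of $A\setminus U_0$. Since $A$ is a clique, $A\subseteq C_v$, and hence $\sigma\in R(C_v)$.

The node $v$ is an endpoint of a new edge. For $v\in B$ this follows from Lemma~\ref{sat}b). For $v\in U_1\setminus U_2$, take $v'\in A\setminus U_1$; then $vv'$ is a new edge. The case $v\in U_2\setminus U_1$ is symmetric. So there are at most $2\nu$ possibilities for $v$, which proves \eqref{newsec}.

It remains to compare the terms of \eqref{delta}. The $\alpha$-terms cancel, since $K$ has the same hash points as $K_1\cup K_2$. Every set $T$ is contained in at least as many of $K,K_0$ as of $K_1,K_2$, so the $\beta$-terms contribute at most zero. By \eqref{nu} and \eqref{newsec},
\begin{align*}
&\delta(K)+\delta(K_0)-\delta(K_1)-\delta(K_2)\\
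&\qquad\leq\lambda(n|B|-\nu)+2\nu w\leq\nu(2w-\lambda/2)\leq0,
\end{align*}
as required.
\end{IEEEproof}

A closed set $Z$ is called \emph{optimal} if $\delta(Z)=\rho(Z)$. Every minimizer $Z$ in \eqref{rank} is optimal and has $\rho(Z)=\rho(X)$, because $\rho(X)\leq\rho(Z)\leq\delta(Z)=\rho(X)$. The following theorem collects what is needed from this section.

\begin{theorem}\label{poly}
The rank of an admissible virtual DSSP is monotone and submodular. Moreover, if $Z$ is optimal and $K$ is closed, then
\begin{equation}\label{retract}
\delta(K\cap Z)\leq\delta(K).
\end{equation}
\end{theorem}

\begin{IEEEproof}
Monotonicity is immediate. For submodularity, apply Lemma~\ref{uncross} to minimizers for $X_1$ and $X_2$. It gives closed supersets of $X_1\cup X_2$ and $X_1\cap X_2$ whose values add up to at most $\rho(X_1)+\rho(X_2)$. Applied to $K$ and $Z$, the lemma gives a closed $K'\supseteq Z$ with $\delta(K')+\delta(K\cap Z)\leq\delta(K)+\delta(Z)$. Optimality gives $\delta(K')\geq\delta(Z)$, and \eqref{retract} follows.
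\end{IEEEproof}

\begin{definition}\label{rep}
An admissible virtual DSSP \emph{represents} a function $h$ on the subsets of $N$ if there are a map $\iota:N\to P$ and a set $W\subseteq P$ such that
\[
h(A)=\rho(\iota(A)\cup W)-\rho(W)\quad\text{for all }A\subseteq N,
\]
and every point of $\Sigma$ is the image of a secret variable.
\end{definition}

By Theorem~\ref{poly}, every represented function is a polymatroid.

\begin{exmp}\label{start}
Let $\Gamma_1,\dots,\Gamma_m$ be given and let $\lambda\geq4m$. Take the complete graph on $y_1,\dots,y_n$, the secrets $s_1,\dots,s_m$, and the access pairs $(A,s_j)$ with $A\in\Gamma_j$. There are no hash points, and $\beta=0$. The width is at most $m$, so this virtual DSSP is admissible. All degrees are less than $n$. Hence every set of nodes is saturated and $\delta$ is increasing. The minimum in \eqref{rank} for $A\cup J$ is therefore attained at $A\cup J\cup R(A)$. With $W=\emptyset$, the represented polymatroid is
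\begin{equation}\label{hc}
h(A\cup J)=\lambda\Big(n|A|-\binom{|A|}2\Big)+|J\cup R(A)|.
\end{equation}
It satisfies \eqref{dssp}, and its load is at most $\lambda n/m+1$.
\end{exmp}

\section{Virtual DSSPs with Conditionally Independent Copies}\label{sec:copy}

In this section, we carry out a copy round on a virtual DSSP. We first glue two virtual DSSPs. We then glue a tree of copies and bound its width.

\subsection{Gluing Two Virtual DSSPs}

Let $\cV_1,\cV_2$ have point sets $P_1,P_2$, and put $Z=P_1\cap P_2$. Suppose that they agree on $Z$, that is, they have the same types of points, edges, access pairs and weights inside $Z$. Their \emph{union} $\cV$ has point set $P_1\cup P_2$ and the edges, access pairs and weights of both. It has $\beta(T)=0$ when $T$ lies in neither $P_1$ nor $P_2$.

The union induces $\cV_i$ on $P_i$, so we use the same symbols $\delta$ and $d$ in all three structures. For every $K\subseteq P_1\cup P_2$,
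\begin{equation}\label{add}
\delta(K)=\delta(K\cap P_1)+\delta(K\cap P_2)-\delta(K\cap Z),
\end{equation}
and the same identity holds for $d$ on sets of nodes. Let $\rho_1,\rho_2,\rho$ denote the three ranks.

\begin{lemma}\label{glue}
Suppose that $\cV_1$ and $\cV_2$ are admissible and that $Z$ is optimal in each of them.
\renewcommand{\labelenumi}{\alph{enumi})}
\begin{enumerate}
\item Every closed set of $\cV_i$ is closed in $\cV$, and $\rho(X)=\rho_i(X)$ for $X\subseteq P_i$.
\item If $Z\subseteq X_i\subseteq P_i$ for $i=1,2$, then
\[
\rho(X_1\cup X_2)=\rho(X_1)+\rho(X_2)-\rho(Z).
\]
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
We first observe that if $K$ is closed in $\cV$, then $K\cap P_i$ is closed in $\cV_i$. The condition on secrets is clear. For saturation, adding a set $B$ of nodes of $P_i\setminus K$ to $K\cap P_i$ adds no more edges than adding it to $K$, and hence at most $2n|B|$.

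a) By symmetry, take $i=1$. Let $K_1$ be closed in $\cV_1$, with node set $U_1$. Let $T\supseteq U_1$ be a set of nodes of $\cV$. The nodes of $Z$ form a saturated set of $\cV_2$, so Lemma~\ref{sat}a) gives $d(T\cap P_2)\geq d(T\cap Z)$. By the identity \eqref{add} for $d$,
\[
d(T)\geq d(T\cap P_1)\geq d(U_1).
\]
Thus $U_1$ is saturated in $\cV$. Next, let $(A,\sigma)$ be an access pair of $\cV_2$ with $A\subseteq K_1$. Then $A\subseteq Z$, and $\sigma\in Z$ because $Z$ is closed in $\cV_2$. The pair therefore also belongs to $\cV_1$, and $\sigma\in K_1$. Hence $K_1$ is closed in $\cV$, and $\rho\leq\rho_1$ on $P_1$.

Conversely, let $X\subseteq P_1$ and let $K\supseteq X$ be closed in $\cV$. By \eqref{retract} in $\cV_2$, we have $\delta(K\cap P_2)\geq\delta(K\cap Z)$. So \eqref{add} gives $\delta(K)\geq\delta(K\cap P_1)\geq\rho_1(X)$.

b) Let $K_i\supseteq Z$ be closed in $\cV_i$ for $i=1,2$. Then $K_1\cup K_2$ is closed in $\cV$. Indeed, its intersection with $P_i$ is $K_i$, which gives the condition on secrets. For saturation, note that the last term of \eqref{add} for $d$ is constant on the sets that contain all nodes of $Z$.

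Together with the first observation, this shows that the closed sets of $\cV$ containing $Z$ are exactly such unions. Minimizing \eqref{add} separately over $K_1\supseteq X_1$ and $K_2\supseteq X_2$ gives $\rho_1(X_1)+\rho_2(X_2)-\delta(Z)$. Now use a) and the optimality of $Z$.
\end{IEEEproof}

\subsection{Gluing a Tree of Copies}

Let $\cV$ have width $w$ and represent $h$ on $N$ through $\iota$ and $W$. Consider a copy round with parents $p(k)$ and bases $Z_k$, for $k\in[t]$. Let $\bar Z_k\subseteq P$ be a minimizer in \eqref{rank} for $\iota(Z_k)\cup W$. It is optimal, and
\begin{equation}\label{bar}
\rho(\bar Z_k)=\rho(\iota(Z_k)\cup W).
\end{equation}

Take copies $\cV^0,\dots,\cV^t$ of $\cV$, with point sets $P^0,\dots,P^t$. Identify $z^k$ with $z^{p(k)}$ for every $z\in\bar Z_k$. Let $\cV^{\leq0}=\cV^0$, and let $\cV^{\leq k}$ be the union of $\cV^{\leq k-1}$ and $\cV^k$. These two meet exactly in the copy of $\bar Z_k$. They agree there, since $\cV^{\leq k-1}$ induces $\cV^{p(k)}$ on $P^{p(k)}$.

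The number of secrets may grow by a factor $t+1$. The next lemma shows that the growth of the width is bounded independently of $t$.

\begin{lemma}\label{width}
Each $\cV^{\leq k}$ has width at most $\min\{t+1,4n+1\}\,w$. If the round is free, it has width at most $w$.
\end{lemma}

\begin{IEEEproof}
For a node $v$, let $b(v)$ be the least $j$ with $v\in P^j$. Let $(A,\sigma)$ be an access pair, and let $j$ be least such that the pair belongs to $\cV^j$. We claim that $j=b(v)$ for some $v\in A$.

For $j=0$ this holds because $A$ is nonempty. Let $j\geq1$, and suppose that every node of $A$ occurs in an earlier copy. Then $A$ lies in the copy of $\bar Z_j$. This set is closed, so it also contains $\sigma$. Hence the pair belongs to $\cV^{p(j)}$, contrary to the choice of $j$.

Now let $U$ be a set of at most $4n+1$ nodes. By the claim, every secret in $R(U)$ is recovered inside some copy $\cV^j$ with $j\in b(U)$, from the nodes $U\cap P^j$. There are at most $\min\{t+1,4n+1\}$ such copies, and each contributes at most $w$ secrets.

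If the round is free, then every $\bar Z_j$ contains $\Sigma$, by Definition~\ref{rep}. So all copies have the same secrets. Let $\pi$ send each node to the node of $\cV$ of which it is a copy. For each access pair $(A,\sigma)$, the pair $(\pi(A),\sigma)$ belongs to $\cV$. Thus $R(U)$ is contained in the set $R(\pi(U))$ computed in $\cV$, which has at most $w$ elements.
\end{IEEEproof}

\begin{theorem}\label{round}
Suppose that $\cV^{\leq0},\dots,\cV^{\leq t}$ are all admissible. Then $\cV^{\leq t}$ represents a polymatroid $h'$ that satisfies \eqref{iso} and \eqref{ci}.
\end{theorem}

\begin{IEEEproof}
We show by induction on $k$ that, for every $j\leq k$, the closed sets of $\cV^j$ are closed in $\cV^{\leq k}$ and the rank on $P^j$ is unchanged. The statement for $k-1$ implies that the copy of $\bar Z_k$ is optimal in $\cV^{\leq k-1}$. It is also optimal in $\cV^k$. So Lemma~\ref{glue} applies at step $k$, and its part a) completes the induction. That part also shows that later gluings never change the rank of an existing set. We therefore write $\rho$ for the rank in $\cV^{\leq t}$.

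Every $\bar Z_k$ contains $W$, so all copies of $W$ coincide. Put $\iota'(x^k)=\iota(x)^k$. This is well defined, since $\iota(Z_k)\subseteq\bar Z_k$. Every secret of $\cV^{\leq t}$ is the image of a secret variable. Let $h'$ be represented through $\iota'$ and $W$. The preceding paragraph gives \eqref{iso}.

For \eqref{ci}, fix $k$, let $Z$ be the copy of $\bar Z_k$ in $P^k$, and put
\begin{align*}
X_0&=\iota'(Z_k^k)\cup W,\\
X_1&=\iota'(N^{<k})\cup W,\qquad X_2=\iota'(N^k)\cup W.
\end{align*}
Then $X_0\subseteq X_1\cap X_2\cap Z$, and $\rho(X_0)=\rho(Z)$ by \eqref{bar}. By Theorem~\ref{poly}, it follows that $\rho(X\cup Z)=\rho(X)$ for every $X\supseteq X_0$. Lemma~\ref{glue}b), applied to $X_1\cup Z$ and $X_2\cup Z$, now gives
\[
\rho(X_1\cup X_2)-\rho(X_1)=\rho(X_2)-\rho(X_0),
\]
which is \eqref{ci}.
\end{IEEEproof}

\section{Storage Bounds from Derivations of Bounded Cost}\label{sec:main}

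In this section, we treat the two remaining kinds of step. We then combine the constructions to obtain the barrier.

\begin{lemma}\label{easy}
If $h$ is represented by a virtual DSSP of width $w$, then so is the result of any hashing or conditioning step.
\end{lemma}

\begin{IEEEproof}
To condition on $Z$, replace $W$ by $W\cup\iota(Z)$.

To hash $Z$ to length $a$, add a hash point $z$ with $\alpha(z)=a$ and $\beta(\iota(Z)\cup z)=a$. All other new weights are zero. The width is unchanged. The closed sets are now $K$ and $K\cup z$, where $K$ is an old closed set. We have $\delta(K\cup z)=\delta(K)$ if $\iota(Z)\subseteq K$, and $\delta(K\cup z)=\delta(K)+a$ otherwise. Hence every old set $X$ keeps its rank, and
\[
\rho(X\cup z)=\min\{\rho(X)+a,\ \rho(X\cup\iota(Z))\}.
\]
Map the new variable to $z$. Taking $X=\iota(A)\cup W$ gives \eqref{hash}.
\end{IEEEproof}

\begin{theorem}\label{main}
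Let $\Gamma_1,\dots,\Gamma_m$ be arbitrary access structures on $n$ nodes, and let $c\geq1$. The polymatroid \eqref{hc} with $\lambda=4mc$ satisfies \eqref{dssp}, has load at most $4nc+1$, and passes every derivation of cost at most $c$. Consequently, no family of such derivations proves a bound larger than $4nc+1$.
\end{theorem}

\begin{IEEEproof}
The first two assertions were shown in Example~\ref{start}. Fix a derivation of cost at most $c$. Start from the virtual DSSP of that example, and follow the steps using Section~\ref{sec:copy} and Lemma~\ref{easy}. It suffices to check, inductively, that every virtual DSSP constructed has width at most $mc=\lambda/4$. This includes the partial unions inside a round.

The initial width is at most $m$. By Lemmas~\ref{width} and~\ref{easy}, it can increase only in charged rounds, and the $d$-th of these multiplies it by at most $\min\{t_d+1,4n+1\}$. The width is also at most the number of secrets. This number is at most $M$, because every secret is the image of a secret variable. By \eqref{cost}, the width never exceeds $mc$. Theorem~\ref{round} and Lemma~\ref{easy} thus supply the required polymatroid at every step.
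\end{IEEEproof}

Table~\ref{tab} lists the resulting limits. In each row, the number of free rounds, hashing steps and conditioning steps is unrestricted. The corresponding limits for the storage overhead are $n$ times larger.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|}
\hline
Charged rounds allowed & Load proved is at most\\
\hline\hline
none & $4n+1$\\
\hline
$D$ ordinary copy steps & $2^{D+2}n+1$\\
\hline
$D$ rounds of any size & $(4n+1)^{D+1}$\\
\hline
any, with $M$ secret variables in all & $4nM/m+1$\\
\hline
\end{tabular}
\caption{Limits valid for all access structures.}
\label{tab}
\end{table}

\begin{corollary}
Let $m=1$. The largest bound that derivations without charged rounds prove for an access structure on $n$ nodes is $\Theta(n)$. Any family of derivations that proves the bound $2^{\epsilon n}$ contains derivations whose costs have supremum at least $(2^{\epsilon n}-1)/(4n)$. For fixed $\epsilon>0$, one of them therefore has $\Omega(n/\log n)$ charged rounds and $2^{\Omega(n)}$ secret variables.
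\end{corollary}

\begin{IEEEproof}
For every $n\geq9$ divisible by $3$, Williamson \cite{williamson} gives an access structure for which Shannon's inequalities alone prove load at least $n/6+1/2$. For other $n$, add at most two unused nodes. The remaining assertions follow from Theorem~\ref{main} and \eqref{cost}.
\end{IEEEproof}

The barrier can also be stated in the form used in \cite{bo,mpy}. Definition~\ref{der} makes sense on any initial ground set. Say that an information inequality has \emph{depth at most $D$} if, for some family of derivations with at most $D$ copy rounds each, it holds for every polymatroid that passes them.

\begin{corollary}
Add to \eqref{dssp} all information inequalities of depth at most $D$, in any number of variables, with arbitrary sets of shares and secrets substituted for their variables. The resulting system has a solution of load at most $(4n+1)^{D+1}$.
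\end{corollary}

\begin{IEEEproof}
Take $h$ from Theorem~\ref{main} with $c=(4n+1)^D$, and fix a substitution. A derivation on the substituted variables induces one on $N_0$: replace each base, hashed set and conditioning set by the union of the sets that its members name. The induced derivation has cost at most $c$, so $h$ passes it. Evaluating the resulting polymatroids on the named sets preserves \eqref{iso}, \eqref{hash} and conditioning. It also preserves \eqref{ci}, since conditional independence passes to subsets. Hence the substituted polymatroid passes the original derivation, and so satisfies the inequality.
\end{IEEEproof}

\noindent{\bf Remark 1.} The polymatroid \eqref{hc} is invariant under every symmetry of the access structures. Imposing these symmetries on $h$, as is often done in the linear programs, does not avoid the barrier.

The following example shows why the cost is multiplicative.

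\begin{exmp}\label{box}
Let $m=1$, and let $\{y_1,\dots,y_D\}$ be a minimal authorized set. In round $i\in[D]$, make one copy of everything over the base consisting of all current copies of the nodes $y_j$ with $j\in[D]\setminus\{i\}$. At the end, each of these $D$ nodes has two copies, and there are $2^D$ secret variables. Each secret variable is recovered from its own transversal of the $D$ pairs. This is a multi-user system with $2^D$ users on $2D$ nodes, whose access sets form a Sperner family as in \cite{sm}. By Lemma~\ref{width}, one round cannot produce such growth in a virtual DSSP, however many copies it makes.
\end{exmp}

\section{Conclusion and Future Work}

We showed that the storage bound obtainable from the copy lemma, hashing and conditioning is at most $4nc+1$, where the cost $c$ measures how the secrets are copied. The number of share variables and the number of copies that keep the secrets in the base play no role.

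Several questions are not settled here. We proved tightness, up to a constant factor, only for constant cost. The main question is whether derivations of unrestricted cost can prove an exponential bound. Our construction treats distinct secret points as independent, so it cannot accommodate systems like that of Example~\ref{box} when $D$ is proportional to $n$. A stronger barrier would have to impose dependencies among these secrets. It would also be interesting to find an analogous barrier for graph access structures, where loads below $n$ are the ones of interest.

\section*{Appendix A}

We recall why the entropy function of a DSSP passes every derivation. This explains the meaning of Definition~\ref{der} and is not used in the proof of Theorem~\ref{main}.

Call a polymatroid \emph{almost entropic} if it is a limit of entropy functions. These polymatroids form a closed convex cone. For an entropy function, a copy round is realized by sampling $N^k$ from the conditional law of $N$ given $Z_k=Z_k^{p(k)}$, with fresh randomness for each $k$. For a limit of entropy functions, take a convergent subsequence of these extensions.

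A conditional entropy function is a convex combination of entropy functions, so conditioning preserves the cone. Finally, \eqref{hash} is a principal extension, and every principal extension of an almost entropic polymatroid is almost entropic \cite{mc}.

\section*{Appendix B}

Given $X\subseteq N$ and $x\in N$, the Ahlswede--K\"orner lemma asks for an extension of $h$ by a variable $x'$ such that $h(x'|X)=0$ and $h(A|x')=h(A|x)$ for all $A\subseteq X$. The following simulation is standard; compare \cite{kaced,survey}.

\begin{lemma}
Such an extension is obtained from one copy over the base $X$, one hashing step and one conditioning step.
\end{lemma}

\begin{IEEEproof}
Let $x'$ be the copy of $x$. By \eqref{ci}, $a:=h(x'|X)=h(x'|N)$. Hash $x'$ to length $a$, obtaining $z$, and let $g=h(\cdot|z)$.

For $A\subseteq N$ we have $h(x'|A)\geq a$. So \eqref{hash} gives $h(A\cup z)=h(A)+a$, and $g=h$ on $N$. It also gives $h(A\cup x'\cup z)=h(A\cup x')$. Therefore $g(x'|X)=h(x'|X)-a=0$. For $A\subseteq X$, we have $g(A|x')=h(A|x')=h(A|x)$ by \eqref{iso}.
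\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{shamir} A.~Shamir, ``How to share a secret,'' \emph{Commun. ACM}, vol.~22, no.~11, 1979.

\bibitem{blakley} G.~R. Blakley, ``Safeguarding cryptographic keys,'' in \emph{Proc. National Computer Conf.}, 1979.

\bibitem{nir} O.~Nir, ``Resolving the worst-case complexity of linear secret sharing,'' Cryptology ePrint Archive, Paper 2026/1667.

\bibitem{pitassi} T.~Pitassi and R.~Robere, ``Lifting Nullstellensatz to monotone span programs over any field,'' in \emph{Proc. STOC}, 2018.

\bibitem{khazaei} S.~Khazaei, ``Rank measures and exponential lower bounds for multilinear secret sharing,'' Cryptology ePrint Archive, Paper 2026/1769.

\bibitem{beimel} A.~Beimel, ``Secret-sharing schemes: A survey,'' in \emph{Proc. IWCC}, 2011.

\bibitem{williamson} C.~Williamson, ``Secret sharing at the Shannon ceiling,'' arXiv:2608.17047, 2026.

\bibitem{csirmaz} L.~Csirmaz, ``The size of a share must be large,'' \emph{J. Cryptology}, vol.~10, no.~4, 1997.

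\bibitem{zy} Z.~Zhang and R.~W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~4, 1998.

\bibitem{dfz} R.~Dougherty, C.~Freiling, and K.~Zeger, ``Non-Shannon information inequalities in four random variables,'' arXiv:1104.3602, 2011.

\bibitem{survey} L.~Csirmaz, ``Exploring the entropic region,'' arXiv:2509.12439, 2025.

\bibitem{sm} M.~Soleymani and H.~Mahdavifar, ``Distributed multi-user secret sharing,'' arXiv:1801.04384, 2018.

\bibitem{matus} F.~Mat\'u\v{s}, ``Infinitely many information inequalities,'' in \emph{Proc. ISIT}, 2007.

\bibitem{kaced} T.~Kaced, ``Equivalence of two proof techniques for non-Shannon-type inequalities,'' in \emph{Proc. ISIT}, 2013.

\bibitem{fkmp} O.~Farr\`as, T.~Kaced, S.~Mart\'in, and C.~Padr\'o, ``Improving the linear programming technique in the search for lower bounds in secret sharing,'' in \emph{Proc. EUROCRYPT}, 2018.

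\bibitem{gr} E.~G\"urp{\i}nar and A.~Romashchenko, ``How to use undiscovered information inequalities: Direct applications of the copy lemma,'' arXiv:1901.07476, 2019.

\bibitem{bo} A.~Beimel and I.~Orlov, ``Secret sharing and non-Shannon information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~9, 2011.

\bibitem{mpy} S.~Mart\'in, C.~Padr\'o, and A.~Yang, ``Secret sharing, rank inequalities, and information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~1, 2016.

\bibitem{khalesi} A.~Khalesi, M.~Mirmohseni, and M.~A. Maddah-Ali, ``The capacity region of distributed multi-user secret sharing,'' arXiv:2103.01568, 2021.

\bibitem{wu} J.~Wu, N.~Liu, and W.~Kang, ``The capacity region of distributed multi-user secret sharing under the perfect privacy condition,'' arXiv:2302.03920, 2023.

\bibitem{hrushovski} E.~Hrushovski, ``A new strongly minimal set,'' \emph{Ann. Pure Appl. Logic}, vol.~62, no.~2, 1993.

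\bibitem{mc} F.~Mat\'u\v{s} and L.~Csirmaz, ``Entropy region and convolution,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~11, 2016.

\end{thebibliography}
\end{document}
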